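\documentclass[aps,11pt,twoside]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ox}{\otimes}
\newcommand{\cC}{{\cal C}}\newcommand{\cD}{{\cal D}}\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}\newcommand{\cK}{{\cal K}}\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}\newcommand{\cP}{{\cal P}}\newcommand{\cQ}{{\cal Q}}
\newcommand{\cS}{{\cal S}}\newcommand{\cT}{{\cal T}}\newcommand{\cW}{{\cal W}}

\begin{document}

\title{A Reversible Theory of Entanglement Closed under Tensor Products\\
and the Full Second Law}
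\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the theory of Brand\~ao and Plenio, entanglement is reversible under
operations that asymptotically generate none. These operations cannot in general
be applied to part of a larger system, and their paper left open the
Lieb--Yngvason axiom on running two processes side by side. We give a reversible
theory of multipartite entanglement without this defect. Its operations are all
those that, with arbitrary ancillas, generate from separable states a vanishing
amount of a faithful variant of the global robustness. We prove that this class
is closed under composition and tensor products, and that all six axioms hold.
States and single-sender channels are reversibly interconvertible, with
exponentially small errors and an exponential strong converse. The entropy is
the additive measure recently obtained from multiplicativity under conjugate
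pairing, a result which is our main external tool.

For the global robustness itself we show that allowing ancillas does not raise
the entanglement cost. When states with a positive partial transpose take the
place of separable states, the whole reversibility theorem survives arbitrary
ancillas, with no change of robustness or of rate.
\end{abstract}

\maketitle

\section{Introduction}

A resource theory starts from a restricted class of processes and asks which
conversions they permit. The simplest possible answer is the one given by
thermodynamics, where a single function decides every case. Lieb and Yngvason
\cite{LY} derived this function from six axioms on adiabatic accessibility and a
comparison hypothesis. One axiom says that two possible processes remain
possible when performed side by side. It is the reason why entropy is additive.

Under local operations and classical communication (LOCC), bipartite pure states
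are ordered in the same way \cite{BBPS}, but mixed states are not \cite{HHH}.
Brand\~ao and Plenio \cite{BP} enlarged LOCC to the asymptotically
non-entangling operations. They found that the entanglement cost and the
distillable entanglement then both equal the regularized relative entropy of
entanglement $E_R^\infty$. Their argument rests on the generalized quantum
Stein's lemma \cite{BPs}, whose first proof had a gap \cite{gap} and which is
now a theorem of Hayashi and Yamasaki \cite{HY} and of Lami \cite{Lami}.

That theory treats each system in isolation. An allowed operation need not stay
allowed when tensored with another, or even with the identity. Accordingly,
Ref.~\cite{BP} verified five of the axioms, and showed that for two parties the
remaining one is equivalent to the additivity of $E_R^\infty$.

Here we construct a reversible theory whose operations can be wired together in
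any way and which satisfies all six axioms. Since operations may now act on
subsystems, they may also be placed before and after a noisy channel, and
reversibility extends from states to channels. The price is a change in the
robustness that measures generated entanglement. We show that natural
requirements single out the new robustness, and that in two important cases no
change is needed.

\textbf{Structure:} Section \ref{ops} motivates the operations and reviews
earlier work. Section \ref{main} contains the definitions and results. Theorem
\ref{thm1} and Corollary \ref{order} are proved in section \ref{proof1}. Section
\ref{keep} examines the choice of robustness and proves Theorem \ref{thm2}.
Section \ref{law} returns to the second law.

\textbf{Notation:} There are $m\ge2$ parties. A system, and likewise an ancilla,
is a finite dimensional space ${\cal H}_1\ox\dots\ox{\cal H}_m$. Tensor products
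of systems are regrouped party by party. We write $\cS$ for the fully separable
states and $h(A):=\max_{\sigma\in\cS}\tr(A\sigma)$. For two parties, $\Gamma$ is
the partial transpose and $\cP$ is the set of states with positive partial
transpose (PPT). For $\cQ=\cS$ or $\cP$ we put
$E_\cQ^\infty(\rho):=\lim_n\frac1n\min_{\sigma\in\cQ}S(\rho^{\ox n}\|\sigma)$,
where $S(\rho\|X):=\tr\rho(\log\rho-\log X)$. Thus $E_\cS^\infty=E_R^\infty$.
Logarithms are binary. The complex conjugate $\bar A$ is taken in a product
basis. For a matrix $u$ we set $\ket{u}:=\sum_{ij}u_{ij}\ket{i}\ket{j}$. The
maximally entangled state of Schmidt rank $K$ between the first two parties is
$\Phi(K)$, and $\phi_2:=\Phi(2)$. An operation is a trace preserving completely
positive (CP) map. We abbreviate $-Y\le X\le Y$ as $\pm X\le Y$.

\section{Non-Entangling Operations in the Presence of Ancillas}\label{ops}

The swap of two $d$-level systems preserves separability. Applied to halves of
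two locally prepared maximally entangled pairs, it creates $2\log d$ ebits. To
exclude this we must test operations together with ancillas. If no entanglement
at all may be generated, only the separable operations pass the test
\cite{CDKL}, and bound entanglement remains. So we tolerate a vanishing amount,
and must say how it is measured.

Ref.~\cite{BP} uses the global robustness, whose dual form is \cite{Bra}
\begin{equation*}
1+R_G(\rho)=\max\{\tr(A\rho): A\ge0,\ h(A)\le1\}.
\end{equation*}
The witnesses $A$ in this formula do not combine well, since $h(A\ox C)$ can
exceed $h(A)h(C)$. We keep only those that remain witnesses when paired with
their complex conjugates. For $A,X\ge0$ let
\begin{equation*}
\beta(A):=\sqrt{h(A\ox\bar A)},\qquad
g(X):=\max\{\tr(AX):A\ge0,\ \beta(A)\le1\}.
\end{equation*}
We call $R_\beta(\rho):=g(\rho)-1$ the \emph{paired robustness}. A change of
local bases alters $\bar A$ by a local unitary, so nothing depends on the bases.
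The function $g$ is sublinear and monotone in the operator order. From
$h\le\beta$ and $\beta(\I)=1$ we get $\tr X\le g(X)$ and $0\le R_\beta\le R_G$.

\subsection{Earlier Work and Related Approaches}

Lami and Regula \cite{LR} proved that entanglement is irreversible under exactly
non-entangling operations, and also when generation is measured by the standard
robustness. Reversibility has been obtained with probabilistic protocols
\cite{RL}, with a battery whose entanglement is required not to decrease
\cite{GKNS}, and with maps that are not completely positive \cite{WCZZ}. For
channels, reversible frameworks are known in the classical-quantum case
\cite{cq}, and a generalized Stein's lemma holds in full generality \cite{GJL}.
Our protocols are deterministic quantum operations, use no battery, and process
a channel only by free operations placed before and after it.

The closest work is Ref.~\cite{CP}. It proves that $\beta$ is multiplicative and
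that it is the support function of a convex set closed under tensor products. It
deduces that the measure $B$ defined below is additive and strongly
superadditive, with $\frac12E_R^\infty\le B\le E_R^\infty$. We claim none of
these facts. Equipartition for convex sets which, along with their polars, are
closed under tensor products is due to Fang, Fawzi and Fawzi \cite{FFF}. What we
add is the class of operations, its closure, the reversibility of states and
channels under it, and the results of section \ref{keep}. Our protocols have the
measure-and-prepare form of Ref.~\cite{BP}.

Reversibility under completely PPT-preserving operations was proposed in
Ref.~\cite{APE} and refuted by Wang and Duan \cite{WD}. Ao, Philip and Streltsov
\cite{APS} showed that catalysts do not restore it. They also proved that
$E_\cP^\infty$ is additive, using the hierarchy of iterated partial transposes
of Refs.~\cite{WJZ,LMR}. We use the same hierarchy to show that a vanishing
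relaxation does restore reversibility.

\section{Definitions and Main Results}\label{main}

\begin{definition}\label{cne}
An operation $\Lambda$ is completely $\epsilon$-non-entangling, written
$\Lambda\in CNE(\epsilon)$, if
\begin{equation*}
R_\beta\big((\Lambda\ox\id)(\sigma)\big)\le\epsilon
\end{equation*}
for every ancilla and every separable state $\sigma$ of the input and the
ancilla. A sequence $\Lambda_n\in CNE(\epsilon_n)$ with $\epsilon_n\to0$ is
called free.
\end{definition}

As in Ref.~\cite{BP}, only separable inputs are constrained. The non-increase of
entanglement on other inputs has to be proved.

\begin{definition}
A resource is a channel $\cC$ whose input is held by one party and whose output
is distributed arbitrarily among the parties. A state is a resource with trivial
input. A conversion of $\cC$ into $\cD$ at rate $r>0$ is a pair of sequences
$\Lambda_n,\Omega_n\in CNE(\epsilon_n)$, and its error is
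\begin{equation*}
\tfrac12\big\|\Omega_n\circ(\cC^{\ox n}\ox\id)\circ\Lambda_n
-\cD^{\ox\lfloor rn\rfloor}\big\|_\diamond .
\end{equation*}
Let $r(\cC\to\cD)$ be the supremum of the rates at which both the error and
$\epsilon_n$ can vanish, or zero if there is no such rate. The distillable
entanglement is $E_D(\cC):=r(\cC\to\phi_2)$ and the entanglement cost is
$E_C(\cC):=1/r(\phi_2\to\cC)$.
\end{definition}

The entropy of the theory is the measure of Ref.~\cite{CP},
\begin{equation}\label{B}
B(\rho):=\lim_{n\to\infty}\frac1nL_\beta(\rho^{\ox n}),\qquad
L_f(\rho):=\sup_{A>0}\big[\tr(\rho\log A)-\log f(A)\big].
\end{equation}
We extend it to resources by $B(\cC):=\sup_\psi B(\rho_\psi)$, with
$\rho_\psi:=(\id\ox\cC)(\psi)$. Here $\psi$ is a pure state of a single input
and of a reference of equal dimension, both held by the sender.

\begin{theorem}\label{thm1}
For any number of parties the following hold.
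\begin{enumerate}
\item[(i)] Every separable operation, hence every LOCC operation, is in
$CNE(0)$. If $\Lambda\in CNE(\epsilon)$ and $\Omega\in CNE(\epsilon')$, then
$\Lambda\circ\Omega$ and $\Lambda\ox\Omega$ are in
$CNE(\epsilon+\epsilon'+\epsilon\epsilon')$.
\item[(ii)] If $\Lambda\in CNE(\epsilon)$ and $\sigma$ is separable, then
$(\Lambda\ox\id)(\sigma)$ is within $2\sqrt{\epsilon(2+\epsilon)}$ of a
separable state in trace norm, whatever the dimensions.
\item[(iii)] Let $\cC,\cD$ be resources. If $rB(\cD)<B(\cC)$, there is a
conversion at rate $r$ whose error and $\epsilon_n$ decay exponentially. If
$rB(\cD)>B(\cC)$, the error of every conversion with
$\log(1+\epsilon_n)=o(n)$ tends to one exponentially. In particular
\begin{equation*}
E_C(\cC)=E_D(\cC)=B(\cC).
\end{equation*}
\end{enumerate}
\end{theorem}

A \emph{compound state} is a list $\mathsf X=(t_1\rho_1,\dots,t_k\rho_k)$ with
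$t_i>0$. Put $\mathsf X_n:=\bigotimes_i\rho_i^{\ox\lfloor t_in\rfloor}$ and
$B(\mathsf X):=\sum_it_iB(\rho_i)$. We write $\mathsf X\prec\mathsf Y$ if
$\|\Lambda_n(\mathsf X_n)-\mathsf Y_{n-o(n)}\|_1\to0$ for some free sequence.

\begin{corollary}\label{order}
$\mathsf X\prec\mathsf Y$ if, and only if, $B(\mathsf X)\ge B(\mathsf Y)$.
\end{corollary}

Definition \ref{cne} is stricter than that of Ref.~\cite{BP} in admitting
ancillas, and more lenient in using $R_\beta$. The second theorem makes only the
first change. For $\cQ=\cS$ or $\cP$ let
$\gamma_\cQ(X):=\min\{\lambda: X\le\lambda\sigma,\ \sigma\in\cQ\}$, so that
$\gamma_\cS=1+R_G$ on states. Let $G_\cQ(\epsilon)$ consist of the operations
with $\gamma_\cQ((\Lambda\ox\id)(\sigma))\le1+\epsilon$ for every ancilla and
every $\sigma\in\cQ$.

\begin{theorem}\label{thm2}
The sequences $\Lambda_n\in G_\cQ(\epsilon_n)$ with $\epsilon_n\to0$ are closed
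under composition and tensor products. Under them:
\begin{enumerate}
\item[(i)] for $\cQ=\cS$, the entanglement cost of every multipartite state is
$E_R^\infty(\rho)$;
\item[(ii)] for $\cQ=\cP$, the entanglement cost and the distillable
entanglement of every bipartite state both equal $E_\cP^\infty(\rho)$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

We do not need the generalized Stein's lemma. Its place is taken by the
following theorem, which is the only result of Ref.~\cite{CP} that we assume.
Theorem \ref{thm2} does not depend on it.

\begin{theorem}[\cite{CP}]\label{mult}
For positive semidefinite operators $A$ and $C$ on any two $m$-party systems,
$\beta(A\ox C)=\beta(A)\beta(C)$.
\end{theorem}

We first show that the witnesses with $\beta\le1$ form a self-dual family. This
turns a constraint on separable inputs into one on all inputs. We then
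approximate many copies of a resource by a map of robustness about $2^{nB}$, and
construct a test for them with $\beta$ about $2^{-nB}$. A conversion runs the
test for one resource and, on success, the approximation of the other.

\subsection{Closure under Composition and Tensor Products}

The first lemma is a Cauchy--Schwarz inequality of Haagerup's type
(cf.~\cite{Pis,CP}).

\begin{lemma}\label{cs}
For $A,C\ge0$ we have $h(A\ox C)\le\beta(A)\beta(C)$ and
$\beta(A)^2\le h(A^2)$. Consequently
\begin{equation}\label{selfdual}
\beta(A)=\max\{h(A\ox C):C\ge0,\ \beta(C)\le1\}=\max_{X\in\cK}\tr(AX),
\end{equation}
where $C$ acts on an arbitrary ancilla and $\cK:=\{X\ge0:g(X)\le1\}$.
\end{lemma}

\begin{proof}
A product unit vector of the two systems has the form $\ket u$, with
$u=u_1\ox\dots\ox u_m$ and $\|u_j\|_2=1$. Take a singular value decomposition
$u=UsV^\dagger$ factor by factor. Then $p=UsU^\dagger$ and $p'=VsV^\dagger$ are
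positive product operators of unit Hilbert--Schmidt norm, and
\begin{align*}
\bra uA\ox C\ket u=\tr(u^\dagger Au\bar C)
&=\tr\big[(s^{1/2}U^\dagger AUs^{1/2})(s^{1/2}V^\dagger\bar CVs^{1/2})\big]\\
&\le\sqrt{\tr(pApA)\,\tr(p'\bar Cp'\bar C)}.
\end{align*}
Now $\tr(pApA)=\bra pA\ox\bar A\ket p\le\beta(A)^2$, and likewise for $\bar C$.
This gives the first inequality. The second follows by taking $C=\bar A$ and
using $\tr(pApA)\le\tr(p^2A^2)\le h(A^2)$.

The first maximum in Eq.~(\ref{selfdual}) is attained at $C=\bar A/\beta(A)$.
For $\beta(C)\le1$ and separable $\sigma$, the operator
$\tr_2[(\I\ox C)\sigma]$ lies in $\cK$ by the first inequality. This gives the
second equality.
\end{proof}

For a CP map $\cN$ define
\begin{equation*}
\nu(\cN):=\sup g\big((\cN\ox\id)(\sigma)\big),
\end{equation*}
with the supremum over ancillas and separable states. An operation is in
$CNE(\epsilon)$ exactly when $\nu\le1+\epsilon$. Separable trace non-increasing
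maps have $\nu\le1$.

\begin{lemma}\label{key}
For every CP map $\cN$, every ancilla and every $X\ge0$,
\begin{equation}\label{mono}
g\big((\cN\ox\id)(X)\big)\le\nu(\cN)\,g(X).
\end{equation}
Hence $\nu$ is submultiplicative under composition and tensor products. The map
$X\mapsto\tr(AX)$ has $\nu=\beta(A)$, and the map that prepares $Y\ge0$ has
$\nu=g(Y)$. In particular $g(X\ox Y)\le g(X)g(Y)$.
\end{lemma}

\begin{proof}
Let $\beta(A)\le1$ and $A':=(\cN\ox\id)^\dagger(A)$. If $\beta(C)\le1$, then
$\beta(A\ox C)\le1$ by Theorem \ref{mult}. So for separable $\sigma$,
\begin{equation*}
\tr[(A'\ox C)\sigma]=\tr[(A\ox C)(\cN\ox\id\ox\id)(\sigma)]\le\nu(\cN).
\end{equation*}
Eq.~(\ref{selfdual}) gives $\beta(A')\le\nu(\cN)$. Thus
$\tr(A'X)\le\nu(\cN)g(X)$, which is Eq.~(\ref{mono}).

Submultiplicativity under composition is immediate. For tensor products write
$\cN\ox\cM=(\cN\ox\id)\circ(\id\ox\cM)$. The value of $\nu$ on $X\mapsto\tr(AX)$
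is Eq.~(\ref{selfdual}). Preparing a separable $\sigma$ has $\nu=1$, so
Eq.~(\ref{mono}) gives $g(Y\ox\sigma)\le g(Y)$. Therefore preparing $Y$ has
$\nu=g(Y)$.
\end{proof}

This proves part (i). For part (ii), let a state $\rho$ be at trace norm
distance $\eta$ from $\cS$. By the minimax theorem there is a Hermitian $W_0$
with $\|W_0\|_\infty\le1$ and $\tr(W_0\rho)\ge h(W_0)+\eta$. Put
$W=W_0-h(W_0)\I$, so that $\|W\|_\infty\le2$ and $h(W)=0$. For $0\le t\le1/2$
the operator $A=\I+tW$ is positive, and
\begin{equation}\label{wit}
\tr(A\rho)\ge1+t\eta,\qquad \beta(A)^2\le h(A^2)\le1+4t^2 .
\end{equation}
The choice $t=\eta/4$ yields $g(\rho)^2\ge1+\eta^2/4$, which is part (ii).

\subsection{The Entanglement Cost}

We need two lemmas of a standard kind. The first combines the variational
formula for the measured relative entropy \cite{BFT} with pinching on a rounded
spectrum \cite{TH}; compare Refs.~\cite{FFF,CP}.

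\begin{lemma}\label{pinch}
Let $\cF$ be a compact convex set of positive operators of trace at most one on
$\mathbb C^D$, with $\I/D\in\cF$, and let $f(A):=\max_{X\in\cF}\tr(AX)$. For
every state $\rho$ there is a positive definite $X\in\cF$ with
\begin{equation*}
S(\rho\|X)\le L_f(\rho)+\log(4\log D+12).
\end{equation*}
\end{lemma}

\begin{proof}
Optimizing the scale of $A$ shows that
\begin{equation*}
L_f(\rho)\ln2=\sup_{A>0}\min_{X\in\cF}\big[\tr(\rho\ln A)+1-\tr(AX)\big].
\end{equation*}
The bracket is concave in $A$ and affine in $X$. By Sion's minimax theorem some
$X_0\in\cF$ satisfies $\tr(\rho\log A)-\log\tr(AX_0)\le L_f(\rho)$ for all
$A>0$.

Let $X=(X_0+\I/D)/2$. Round its eigenvalues down to powers of two to get $Y$,
which has $v\le\log D+3$ distinct eigenvalues. Then $Y\le X$ and $X_0\le4Y$. Let
$\cE$ be the pinching onto the eigenspaces of $Y$, so that
$\rho\le v\,\cE(\rho)$. Taking $A=(\cE(\rho)+t\I)Y^{-1}$ and $t\to0$, we obtain
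\begin{equation*}
L_f(\rho)\ge\tr\rho\log\cE(\rho)-\tr\rho\log Y-2\ge S(\rho\|X)-\log v-2.\qedhere
\end{equation*}
\end{proof}

We pause to recover the properties of $B$ that we use. By Theorem \ref{mult},
$L_\beta(\rho_{12})\ge L_\beta(\rho_1)+L_\beta(\rho_2)$. So the limit in
Eq.~(\ref{B}) exists, $B\ge L_\beta\ge0$, and $B$ is strongly superadditive.
Eq.~(\ref{wit}) with small $t$ gives $L_\beta>0$ on entangled states. Data
processing gives $L_h(\rho)\le S(\rho\|\sigma)$ for $\sigma\in\cS$, so by Lemma
\ref{pinch} the regularization of $L_h$ is $E_R^\infty$. Then
$h(A)\le\beta(A)\le h(A^2)^{1/2}$ gives $\frac12E_R^\infty\le B\le E_R^\infty$.
Finally $B(\phi_2)=1$, since $\beta(\phi_2)=1/2$.

\begin{lemma}\label{smooth}
Let $X>0$ and $S(\tau\|X)<R$. There are $c>0$ and a neighbourhood $U$ of $\tau$
such that, for all large $l$ and all states $\tau'\in U$, some state
$\tau_l\le2^{lR}X^{\ox l}$ satisfies $\|\tau_l-\tau'^{\ox l}\|_1\le2^{-cl}$.
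\end{lemma}

\begin{proof}
We use two known facts about a state $\rho$ and an operator $Y>0$, with
$\eta:=\tr(\rho-Y)_+$. First, $\eta\le\tr(\rho^{1+s}Y^{-s})$ for $0<s\le1$
\cite{ON}. Second, if $\eta<1$, there is a state $\tilde\rho\le Y/(1-\eta)$ with
$\|\tilde\rho-\rho\|_1\le2\sqrt{2\eta}$ \cite{DR,BPs}.

Fix $R'$ with $S(\tau\|X)<R'<R$. The derivative of
$\log\tr(\tau^{1+s}X^{-s})$ at $s=0$ is $S(\tau\|X)$. So for some $s$ and some
$\theta<1$ we have $\tr(\tau'^{1+s}X^{-s})\le\theta\,2^{sR'}$ for all $\tau'$
near $\tau$. Apply the two facts to $\tau'^{\ox l}$ and $Y=2^{lR'}X^{\ox l}$,
for which $\eta\le\theta^l$.
\end{proof}

\begin{proposition}\label{cost}
For every resource $\cC$ and $\delta>0$ there are $c>0$ and, for all large $n$,
trace non-increasing CP maps $\cN_n$ with
\begin{equation*}
\|\cN_n-\cC^{\ox n}\|_\diamond\le2^{-cn},\qquad
\nu(\cN_n)\le2^{n(B(\cC)+\delta)}.
\end{equation*}
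\end{proposition}

\begin{proof}
\emph{Step 1: identical inputs.} Fix $\psi$. For large $k$, Lemma \ref{pinch}
and Eq.~(\ref{selfdual}) give a positive definite $X\in\cK$ with
$S(\rho_\psi^{\ox k}\|X)<k(B(\cC)+\delta/3)$. By Lemma \ref{key},
$g(X^{\ox l})\le1$. Apply Lemma \ref{smooth} with $l=\lfloor n/k\rfloor$, and
append the remaining copies exactly, which multiplies $g$ by at most a constant.
The resulting bounds hold on a neighbourhood of $\psi$. By compactness there is
one $c>0$ such that, for all large $n$ and all $\psi$, there are states
$\rho_{\psi,n}$ with
\begin{equation}\label{unif}
\|\rho_{\psi,n}-\rho_\psi^{\ox n}\|_1\le2^{-cn},\qquad
g(\rho_{\psi,n})\le2^{n(B(\cC)+\delta/2)}.
\end{equation}
If $\cC$ is a state, we are done.

\emph{Step 2: storing $\cC^{\ox n}$ in an operator.} We use probabilistic
multi-port teleportation \cite{MSK} with as many ports as inputs, and verify
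directly what we need. Let $d$ be the input dimension, and let $V_\pi$ permute
the factors of $(\mathbb C^d)^{\ox n}$. Let
$P=\frac1{n!}\sum_\pi V_\pi\ox V_\pi$ be the projector onto the symmetric
subspace of $(\mathbb C^d\ox\mathbb C^d)^{\ox n}$. Its rank is
$N\le(n+1)^{d^2}$. Its partial trace
\begin{equation*}
\omega=\frac1{n!}\sum_\pi\tr(V_\pi)V_\pi
\end{equation*}
is real and central in the algebra ${\cal A}$ spanned by the $V_\pi$. It is
positive definite, because $\ket{\I}$ lies in the range of $P$. Define
\begin{equation*}
\ket b:=\ket{\omega^{1/2}},\qquad
\ket{e_\pi}:=(n!)^{-1/2}\,\ket{V_\pi\omega^{-1/2}} .
\end{equation*}
Then $P\ket b=\ket b$ and $\langle b|b\rangle=N$. For $M\in{\cal A}$ we have
$\frac1{n!}\sum_\pi V_\pi\tr(V_\pi^{-1}M)=M\omega$, as one checks on each
$M=V_\mu$. It follows that $\sum_\pi\ket{e_\pi}\bra{e_\pi}$ is the projector
onto $\{\ket M:M\in{\cal A}\}$, and so is at most $\I$.

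Let $J:=(\id\ox\cC^{\ox n})(\ket b\bra b)$, with the reference kept by the
sender. Define a trace non-increasing LOCC map $\cT$ as follows. The sender
measures a new input together with the reference, using the effects
$\ket{e_\pi}\bra{e_\pi}$. On outcome $\pi$, every party permutes its $n$ outputs
by $\pi$. We have
$(\bra{e_\pi}\ox\I)(\ket x\ox\ket b)=(n!)^{-1/2}V_\pi^{-1}\ket x$, and
$\cC^{\ox n}$ is permutation covariant. Summing over $\pi$ gives
\begin{equation}\label{tele}
\cT(X\ox J)=\cC^{\ox n}(X)\quad\text{for all }X.
\end{equation}

\emph{Step 3: smoothing $J$.} As in the postselection technique \cite{CKR},
write $P=N\sum_ip_i\psi_i^{\ox n}$ with a finite probability distribution $p$.
Then $\ket b=\sum_ic_i\ket{\psi_i}^{\ox n}$, where
$c_i=Np_i\bra{\psi_i}^{\ox n}\ket b$. Cauchy--Schwarz gives $\sum_i|c_i|\le N$.

Apply a Stinespring isometry of $\cC^{\ox n}$ with a sufficiently large
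environment. We get a purification $\ket v=\sum_ic_i\ket{v_i}$ of $J$, in which
$v_i$ purifies $\rho_{\psi_i}^{\ox n}$. By Uhlmann's theorem $\rho_{\psi_i,n}$
has a purification $v_i'$ with $\|v_i-v_i'\|\le2^{-cn/2}$. Let $J'$ be the
reduced operator of $\ket{v'}=\sum_ic_i\ket{v_i'}$. Since
$\ket{v'}\bra{v'}\le N\sum_i|c_i|\,\ket{v_i'}\bra{v_i'}$, Eq.~(\ref{unif}) gives
$g(J')\le N^22^{n(B(\cC)+\delta/2)}$. Moreover,
\begin{equation*}
\|J-J'\|_1\le(\|v\|+\|v'\|)\,\|v-v'\|\le2N^22^{-cn/2}=:\eta .
\end{equation*}
Set $\cN_n(X):=\cT(X\ox J')/(1+\eta)$. By Eq.~(\ref{tele}) this map is trace
non-increasing and within $2\eta$ of $\cC^{\ox n}$. By Lemma \ref{key},
$\nu(\cN_n)\le g(J')$. As $N$ is polynomial in $n$, the claim follows with a
smaller $c$.
\end{proof}

\subsection{The Distillable Entanglement and the Optimal Rates}

\begin{proposition}\label{test}
For every resource $\cC$ and $\delta>0$ there are $\psi$, $c>0$ and, for all
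large $n$, projectors $T_n$ with
\begin{equation*}
\tr(T_n\rho_\psi^{\ox n})\ge1-2^{-cn},\qquad
\beta(T_n)\le2^{-n(B(\cC)-\delta)}.
\end{equation*}
\end{proposition}

\begin{proof}
Put $R=B(\cC)-\delta$. Choose $\psi$, $k$ and $A>0$ with $\beta(A)=1$ and
$\tr(\rho_\psi^{\ox k}\log A)>kR$. With $l=\lfloor n/k\rfloor$, let $T_n$
project onto the eigenvalues of $A^{\ox l}\ox\I$ that are at least $2^{nR}$.
Then
\begin{equation}\label{dom}
T_n\le2^{-nR}A^{\ox l}\ox\I,
\end{equation}
and Theorem \ref{mult} gives the bound on $\beta(T_n)$. Measuring $\log A$ on
each block yields bounded i.i.d.\ variables of mean larger than $kR$.
Hoeffding's inequality gives the other bound.
\end{proof}

We can now prove part (iii). Put $n'=\lfloor rn\rfloor$.

\emph{Direct part.} Take $\psi$ and $T_n$ for $\cC$ from Proposition \ref{test},
and $\cN_{n'}$ for $\cD$ from Proposition \ref{cost}. The local operation
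$\Lambda_n$ stores the input intended for $\cD^{\ox n'}$ and prepares
$\psi^{\ox n}$ as the input of $\cC^{\ox n}$. Let
$\cM:=\tr(T_n\,\cdot\,)\ox\cN_{n'}$, fix a product state $\sigma_0$, and set
\begin{equation*}
\Omega_n(X):=\cM(X)+\big(\tr X-\tr\cM(X)\big)\sigma_0 .
\end{equation*}
This is an operation. The test fails with exponentially small probability and
$\cN_{n'}$ is exponentially close to $\cD^{\ox n'}$, so the error decays
exponentially. For separable $\sigma$ with ancilla marginal $\sigma'$ we have
$(\Omega_n\ox\id)(\sigma)\le(\cM\ox\id)(\sigma)+\sigma_0\ox\sigma'$. Hence we
may take
\begin{equation*}
\epsilon_n=\nu(\cM)\le\beta(T_n)\,\nu(\cN_{n'})
\le2^{-n(B(\cC)-\delta)+n'(B(\cD)+\delta)},
\end{equation*}
which decays exponentially when $\delta$ is small.

\emph{Strong converse.} Now take $\cN_n$ for $\cC$, and $\psi$, $T_{n'}$ for
$\cD$. Feed $\psi^{\ox n'}$ into the simulated channel and apply $T_{n'}$.
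Replacing $\cC^{\ox n}$ by $\cN_n$ changes the probability of acceptance by at
most $2^{-cn}$. By Lemma \ref{key}, this probability is therefore at most
\begin{equation*}
2^{-cn}+(1+\epsilon_n)^2\,2^{n(B(\cC)+\delta)-n'(B(\cD)-\delta)} .
\end{equation*}
For small $\delta$ this decays exponentially. The channel $\cD^{\ox n'}$ is
accepted with probability exponentially close to one, which proves the claim.
Together with $B(\phi_2)=1$, this completes the proof of Theorem
\ref{thm1}.\qed

\subsection{Proof of Corollary \ref{order}}

Take tensor products of the approximations, and of the tests, for the entries of
$\mathsf X$. By Lemma \ref{key} and Theorem \ref{mult}, Propositions \ref{cost}
and \ref{test} then hold for $\mathsf X_n$ with exponent $B(\mathsf X)$. So the
preceding proof applies to conversions
$\mathsf X_n\to\mathsf Y_{\lfloor rn\rfloor}$.

If $B(\mathsf X)\ge B(\mathsf Y)>0$, every $r<1$ is achievable, and letting
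$r\to1$ slowly with $n$ gives $\mathsf X\prec\mathsf Y$. If $B(\mathsf Y)=0$,
then $\mathsf Y_n$ is separable and can be prepared by LOCC. Conversely, if
$\mathsf X\prec\mathsf Y$, discarding copies achieves every $r<1$. Hence
$B(\mathsf X)\ge rB(\mathsf Y)$ for all such $r$.\qed

\section{When Can the Global Robustness be Kept?}\label{keep}

We first show that neither the rate $B$ nor the measure $R_\beta$ is an
arbitrary choice.

\begin{proposition}\label{unique}
(a) Take any class of sequences of operations that is closed under tensor
products and complex conjugation. Suppose that on separable inputs its members
reach an overlap of at most $2^{o(n)}/K_n$ with $\Phi(K_n)$. Then the class
distills at most $B(\rho)$ ebits per copy of $\rho$.

(b) Let $\cW$ assign to every system a set of positive operators with $h\le1$.
Suppose that $\cW$ contains $\I$ and is closed under tensor products and complex
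conjugation. If $g_\cW(X):=\sup_{A\in\cW}\tr(AX)$ satisfies Eq.~(\ref{mono}),
with $\nu$ defined from $g_\cW$, then $g_\cW=g$.
\end{proposition}

\begin{proof}
(a) Let $\Lambda_n$ distill $\Phi(K_n)$, and put
$T=\Lambda_n^\dagger(\Phi(K_n))$. The hypothesis for
$\Lambda_n\ox\bar\Lambda_n$ reads $\beta(T)\le2^{o(n)}/K_n$. With the
approximation $\rho_n$ of $\rho^{\ox n}$ from Eq.~(\ref{unif}), for every
$\delta>0$,
\begin{equation*}
1-o(1)\le\tr(T\rho_n)\le\beta(T)g(\rho_n)\le2^{n(B(\rho)+\delta)+o(n)}/K_n .
\end{equation*}

(b) The closure assumptions give $\beta\le1$ on $\cW$, so $g_\cW\le g$. If
$\beta(A)\le1$, the map $X\mapsto\tr(AX)$ has
$\nu=\sup_{C\in\cW}h(A\ox C)\le1$ by Lemma \ref{cs}. Eq.~(\ref{mono}) then gives
$\tr(AX)\le g_\cW(X)$, so $g\le g_\cW$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Every $X\ge0$ satisfies $X\le\gamma_\cQ(X)\sigma$ for some $\sigma\in\cQ$. So if
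$\Lambda\in G_\cQ(\epsilon)$, then $\Lambda\ox\id$ multiplies $\gamma_\cQ$ by at
most $1+\epsilon$. This gives closure. The bounds
$E_D\le E_\cQ^\infty\le E_C$ hold as in Ref.~\cite{BP}: the relative entropy
distance to $\cQ$ grows by at most $\log(1+\epsilon)$, equals $\log K$ on
$\Phi(K)$, and is asymptotically continuous \cite{DH}.

For achievability we use the following observation. Let $0\le T\le\I$, and
suppose $T\le Z\in\operatorname{cone}(\cQ)$ with $\tr(Z\sigma)\le a$ for all
$\sigma\in\cQ$. Then, for any state $\tau$ and product state $\sigma_0$,
\begin{equation}\label{mp}
X\mapsto\tr(TX)\tau+\tr((\I-T)X)\sigma_0
\quad\text{belongs to}\quad G_\cQ\big(a\gamma_\cQ(\tau)\big).
\end{equation}
Indeed, for $\sigma\in\cQ$ on the input and an ancilla, the operator
$\tr_1[(Z\ox\I)\sigma]$ lies in $\operatorname{cone}(\cQ)$ and has trace at most
$a$. The output is dominated by
$\tau\ox\tr_1[(Z\ox\I)\sigma]+\sigma_0\ox\tr_1\sigma$.

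\emph{Cost.} Let $R>E_\cQ^\infty(\rho)$. Choose $k$ and a full rank $X\in\cQ$
with $S(\rho^{\ox k}\|X)<kR$. Lemma \ref{smooth} gives states $\rho_n$
exponentially close to $\rho^{\ox n}$, with $\gamma_\cQ(\rho_n)=O(2^{nR})$. Take
$T=\Phi(K)$ and $Z=\Phi(K)+(\I-\Phi(K))/(K+1)$. This $Z$ is separable
\cite{HH}, and $a=2/K$ is admissible. So Eq.~(\ref{mp}) with $\tau=\rho_n$ forms
$\rho$ from ebits at any rate above $R$.

\emph{Distillation for $\cQ=\cP$.} We need tests of optimal rate that are
dominated by PPT operators. Following Refs.~\cite{WJZ,LMR}, call positive
operators $(X_0,\dots,X_q)$ a \emph{chain} if $\pm X_i^\Gamma\le X_{i+1}$ for
all $i<q$. Chains have two elementary properties.

(C1) The termwise tensor product of two chains is a chain. For two chains on the
same system, $\tr(X_iY_i)$ is non-decreasing in $i$. To see this, note that
$\pm x\le X$ and $\pm y\le Y$ imply
\begin{equation*}
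2(X\ox Y\pm x\ox y)=(X+x)\ox(Y\pm y)+(X-x)\ox(Y\mp y)\ge0,
\end{equation*}
and that the same identity holds for the trace pairing.

(C2) If $X_q$ is PPT, then $Z=X_0+X_1^\Gamma+X_2+X_3^\Gamma+\cdots$ is PPT and
$Z\ge X_0$. Indeed, both $Z-X_0$ and $Z^\Gamma$ are sums of pairs
$X_i^\Gamma+X_{i+1}\ge0$, possibly with a last term $X_q^\Gamma\ge0$.

Let $\cF_q$ be the set of positive operators dominated by the first term of a
chain with $\tr X_q\le1$. In every chain,
\begin{equation}\label{traces}
\tr X_i\le\|X_i^\Gamma\|_1\le\tr X_{i+1}.
\end{equation}
So $\cF_q$ satisfies the hypotheses of Lemma \ref{pinch}. Let $f_q$ be its
support function. Part (b) of the next lemma is a quantitative form of the
convergence found in Ref.~\cite{APS}.

\begin{lemma}\label{chain}
(a) If $A\ge0$ and $f_q(A)<1$, there is a chain with $X_0\ge A$ and $X_q=\I$.

(b) If $q$ is the dimension of the system, then
$E_\cP^\infty(\tau)\le S(\tau\|Y)+1$ for all states $\tau$ and all $Y\in\cF_q$.
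\end{lemma}

\begin{proof}
(a) For $q=0$ we have $f_0(A)=\|A\|_\infty$. For $Y\ge0$, semidefinite duality
gives
\begin{equation*}
\max\{\tr(AX):X\ge0,\ \pm X^\Gamma\le Y\}
=\inf\{\tr(CY):A\le A',\ \pm A'^\Gamma\le C\},
\end{equation*}
since the right-hand program is strictly feasible. Maximize over $Y\in\cF_q$ and
apply the minimax theorem. This gives $f_{q+1}(A)=\inf f_q(C)$, over the same
pairs $(A',C)$. If $f_{q+1}(A)<1$, induction provides a chain for some feasible
$C$, and we prepend $A'$ to it.

(b) Take a chain for $Y$. By Eq.~(\ref{traces}), some $j<q$ has
$\|X_j^\Gamma\|_1-\tr X_j\le1/q$. Then $(X_0,\dots,X_{j-1},X_j+\I/q)$ is a chain
with a PPT last term and all traces at most $2$. By (C1) and (C2), $Y^{\ox l}$
is dominated by a PPT operator of trace at most $q2^l$. Hence
$\min_{\sigma\in\cP}S(\tau^{\ox l}\|\sigma)\le lS(\tau\|Y)+l+\log q$. Divide by
$l$ and let $l\to\infty$.
\end{proof}

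Let $R<E_\cP^\infty(\rho)$, and let $q$ be the dimension of $k$ copies. Lemmas
\ref{pinch} and \ref{chain}(b) give
$L_{f_q}(\rho^{\ox k})\ge kE_\cP^\infty(\rho)-O(\log k)$. So for some fixed $k$
there is $A>0$ with $f_q(A)<1$ and $\tr(\rho^{\ox k}\log A)>kR$. Define $T_n$
from $A$ as in Proposition \ref{test}. It accepts $\rho^{\ox n}$ up to an
exponentially small error, and it obeys Eq.~(\ref{dom}).

By Lemma \ref{chain}(a) and (C1), $A^{\ox l}\ox\I$ is dominated by the first
term of a chain with $q+1$ terms that ends in $\I$. Form $Z$ from this chain as
in (C2). For $\sigma\in\cP$, both $(\sigma,\sigma^\Gamma,\sigma,\dots)$ and
$(\sigma^\Gamma,\sigma,\sigma^\Gamma,\dots)$ are chains. By (C1), each of the
$q+1$ terms of $\tr(Z\sigma)$ is therefore at most one. So Eq.~(\ref{mp})
applies to $T_n\le2^{-nR}Z$ with $a=(q+1)2^{-nR}$, where $q$ does not depend on
$n$. Since $\gamma_\cP(\Phi(K))=K$, ebits are distilled at every rate below
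$R$.\qed

\subsection{States on which the Two Theories Agree}

\begin{proposition}\label{sym}
Let $G$ be a compact group of local unitaries whose commutant is spanned by
mutually orthogonal real projectors $P_1,\dots,P_v$. Every $G$-invariant state
satisfies $B(\rho)=L_\beta(\rho)=E_R^\infty(\rho)$.
\end{proposition}

\begin{proof}
Write $\rho_t=\sum_it_iP_i/\tr P_i$ and $\rho=\rho_p$. The function
$F(t):=E_R^\infty(\rho_t)$ is convex, because it regularizes a convex
subadditive measure \cite{DHR}. For a type $t$ of length $n$, let $\Pi_t$ be the
sum of the $P_{i_1}\ox\dots\ox P_{i_n}$ of that type, and let
$\hat\Pi_t=\Pi_t/\tr\Pi_t$. We claim that
\begin{equation}\label{types}
h(\Pi_t)\le2^{-nF(t)}.
\end{equation}

Average an optimal separable state over $G^n$ and over permutations. The result
is a separable $\sigma\ge h(\Pi_t)\hat\Pi_t$. Let
$N=\lceil(1+\delta)nl\rceil$. The state $\rho_t^{\ox N}$ is a mixture of states
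$\hat\Pi_s$. With probability tending to one as $l\to\infty$, the type $s$
contains each letter $i$ at least $nlt_i$ times. In that case $\hat\Pi_s$ is the
permutation average of $\hat\Pi_t^{\ox l}\ox\tau$, for a state $\tau$ of $N-nl$
copies. Its relative entropy of entanglement is then at most
$-l\log h(\Pi_t)+(N-nl)\log D$, where $D$ is the dimension of one copy. For the
other types it is at most $N\log D$. By convexity, letting $l\to\infty$,
\begin{equation*}
(1+\delta)nF(t)\le-\log h(\Pi_t)+\delta n\log D .
\end{equation*}
Letting $\delta\to0$ proves Eq.~(\ref{types}).

On the face of the simplex that has $p$ in its relative interior, choose a
linear function $\sum_ia_it_i\le F(t)$ with equality at $p$. Put
$A=\sum_{i:p_i>0}2^{a_i}P_i$. Summing Eq.~(\ref{types}) over types gives
$h(A^{\ox n})\le(n+1)^v$. Since $A$ is real, $\beta(A)^{2n}\le h(A^{\ox2n})$,
and so $\beta(A)\le1$. Inserting $A+\eta\I$ in Eq.~(\ref{B}) and letting
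$\eta\to0$, we find $L_\beta(\rho)\ge F(p)$. The reverse inequalities
$L_\beta\le B\le E_R^\infty$ always hold.
\end{proof}

This family is closed under tensor products. It contains the Werner states, the
isotropic states, and all states diagonal in a graph-state basis, with the
qubits distributed in any way. On it, the cycle of Ref.~\cite{BP} can be run at
the original rate by operations that are allowed in both theories. For
formation, use Theorem \ref{thm2}(i) and
$G_\cS(\epsilon)\subseteq CNE(\epsilon)$. For distillation, the map that
prepares $\Phi(K)$ when $T_n$ accepts generates, without ancillas, a global
robustness of at most $Kh(T_n)\le K\beta(T_n)$. We do not assert that
$B=E_R^\infty$ for general states.

\section{Connection to the Lieb--Yngvason Axioms}\label{law}

Let compound states be composed by concatenating lists, and scaled by
multiplying every $t_i$. In the numbering of Ref.~\cite{BP}, the axioms of
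Ref.~\cite{LY} are:
\begin{enumerate}
\item reflexivity of $\prec$;
\item transitivity of $\prec$;
\item scaling: $\mathsf X\prec\mathsf Y$ gives $t\mathsf X\prec t\mathsf Y$;
\item splitting: $\mathsf X$ and $(t\mathsf X,(1-t)\mathsf X)$ are accessible
from each other;
\item stability: if
$(\mathsf X,\epsilon\mathsf Z_0)\prec(\mathsf Y,\epsilon\mathsf Z_1)$ for
arbitrarily small $\epsilon$, then $\mathsf X\prec\mathsf Y$;
\item consistency: $\mathsf X\prec\mathsf X'$ and $\mathsf Y\prec\mathsf Y'$
give $(\mathsf X,\mathsf Y)\prec(\mathsf X',\mathsf Y')$.
\end{enumerate}
By Corollary \ref{order}, the relation $\prec$ compares the values of a real
function that is additive under composition and homogeneous under scaling. All
six axioms follow, as does the comparison hypothesis for any two compound
states. The entropy, with the usual sign, is $-B$. Theorem \ref{thm1}(i) says
more than axiom 6: the joint process can be carried out by running the two given
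devices independently.

Auxiliary systems and channels used in sequence cannot evade this law.

\begin{proposition}
Let $\omega$ be any state of an input and an ancilla. If
$\Lambda\in CNE(\epsilon)$ and $\cC$ is a resource, then
\begin{equation*}
B\big((\Lambda\ox\id)(\omega)\big)\le B(\omega)+\log(1+\epsilon),\qquad
B\big((\cC\ox\id)(\omega)\big)\le B(\omega)+B(\cC).
\end{equation*}
\end{proposition}

\begin{proof}
Let $T_n$ be the tests of Proposition \ref{test} for the output state, and let
$\omega_n$ approximate $\omega^{\ox n}$ as in Eq.~(\ref{unif}). Let $\cN_n$ be
$\Lambda^{\ox n}$ in the first case, and the map of Proposition \ref{cost} in
the second. By Lemma \ref{key},
\begin{equation*}
1-o(1)\le\tr\big[T_n(\cN_n\ox\id)(\omega_n)\big]
\le\beta(T_n)\,\nu(\cN_n)\,g(\omega_n).
\end{equation*}
Compare exponents and let $\delta\to0$.
\end{proof}

In any network, then, $B$ grows by at most the sum of $\log(1+\epsilon)$ over
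the operations and of $B(\cC)$ over the resources consumed. Suppose in
particular that $\Lambda(\rho\ox\tau)$ has marginals $\sigma$ and $\tau$. By
additivity and strong superadditivity,
$B(\sigma)\le B(\rho)+\log(1+\epsilon)$, whatever the size of the catalyst
$\tau$ and its final correlations with the system.

Two limitations remain. Theorem \ref{thm2} does not determine the distillable
entanglement under $G_\cS$, which Proposition \ref{unique}(a) only bounds by
$B$. Also, Step 2 of Proposition \ref{cost} needs a single sender, so
interactions with inputs at several parties are not covered.

\end{document}
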